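\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\f}{f_{\infty}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\prf}{\noindent\textit{Proof:} }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{The Newtonian limit of the relativistic Boltzmann equation:\\ large data, long times and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relativistic Boltzmann equation with constant cross section on the three-torus is compared with the hard-sphere Boltzmann equation as the speed of light $c$ tends to infinity. The data may be large and discontinuous, may contain vacuum, and need only decay like $|p|^{-k}$ with $k>6$. It is proved that the relativistic solutions exist, stay bounded and converge on every time interval, finite or infinite, on which the classical solution obeys such a bound. For Lipschitz data with faster polynomial decay the error is $O(c^{-2})$ in a weighted supremum norm, uniformly in time. This order cannot be improved.
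\end{abstract}

\section{Introduction}\label{intro}
This paper determines for how long, and how accurately, the classical Boltzmann equation approximates the relativistic one. The results are stated below, after the two equations have been put in a common form.

Let the rest mass be one and let $c\in[1,\infty]$ be the speed of light. Set
\[
\ep=c^{-2},\qquad \gamma_p=\sqrt{1+\ep|p|^2},\qquad \hp=\frac{p}{\gamma_p},\qquad e_p=\frac{|p|^2}{1+\gamma_p}.
\]
Thus $\hp$ is the velocity and $e_p$ the kinetic energy of a particle of momentum $p\in\R^3$. The equation for $f(t,x,p)$, $x\in\T^3=\R^3/\mathbb{Z}^3$, is
\begin{equation}\label{bol}
D_cf:=\partial_tf+\hp\cdot\nabla_xf=Q_c(f,f),
\end{equation}
\[
Q_c(g,h)=\int_{\R^3}\int_{S^2}\K_c\,[g(p')h(q')-g(p)h(q)]\dd\omega\dd q=:Q_c^+(g,h)-g\,\nu_c[h].
\]
Here $p'=p-a\omega$, $q'=q+a\omega$ and
\begin{equation}\label{kernel}
a=\frac{2(\gamma_p+\gamma_q)\gamma_p\gamma_q\,\omega\cdot(\hp-\hq)}{\Gamma},\qquad
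\K_c=\frac{4W(\gamma_p+\gamma_q)^2|\omega\cdot(\hp-\hq)|}{\Gamma^2},
\end{equation}
\[
\Gamma=(\gamma_p+\gamma_q)^2-\ep(\omega\cdot(p+q))^2,\qquad W=\tfrac12(1+\gamma_p\gamma_q-\ep\,p\cdot q).
\]
For $c<\infty$ this is the relativistic Boltzmann equation with constant differential cross section, in the variables of \cite{GS} and with the normalization of \cite{Cal}. For $c=\infty$ one finds $a=\omega\cdot(p-q)$ and $\K_\infty=|a|$, so (\ref{bol}) becomes the classical equation for hard spheres.

The limit $c\to\infty$ was first justified by Calogero \cite{Cal}. He assumed Maxwellian-type upper bounds on both the classical and the relativistic solutions, verified these bounds for a short time, and obtained convergence in the norm $\|g\|_{0,1}=\int\sup_x|g|\dd p$. Strain \cite{St} obtained the rate $c^{-2+\delta}$, $\delta>0$, on bounded time intervals in the whole space. He proved the required uniform bounds near vacuum, with a cut-off in the cross section. Cao, Ouyang, Wang and Xiao \cite{COWX} obtained the rate $c^{-2+\delta}$ on the torus in a weighted supremum norm, uniformly in time, for Lipschitz data. Their theorem requires bounds on the relativistic solutions which are uniform in $c$. They prove these bounds for small perturbations of equilibrium and point out that they are hard to establish for large data. Here the bounds on the relativistic solutions are deduced from a bound on the classical solution alone, and the loss $\delta$ is removed.

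Let $\jb{p}=\sqrt{1+|p|^2}$ and let $X_k$ be the space of measurable functions with
\[
\|g\|_k=\mathop{\rm ess\,sup}_{x,p}\jb{p}^k|g(x,p)|<\infty.
\]
By a \emph{solution} we mean a non-negative function, locally bounded in time with values in $X_k$ for some $k>6$, which satisfies (\ref{bol}) integrated along almost every characteristic. It is determined by its initial datum (lemma \ref{finite}). The main result is the following.

\begin{Theorem}\label{main}
Let $k>6$ and $0<T\le\infty$. Let $f_c^{\rm in}\ge0$, $1\le c\le\infty$, be bounded in $X_k$, with $\f^{\rm in}\not\equiv0$ and $\|f_c^{\rm in}-\f^{\rm in}\|_{L^1}\to0$ as $c\to\infty$. The following properties are equivalent:
\begin{itemize}
\item[(C)] the classical equation has a solution $\f$ on $[0,T)$ with datum $\f^{\rm in}$, and $\sup_{t<T}\|\f(t)\|_k<\infty$;
\item[(R)] there is $c_0$ such that for $c_0<c<\infty$ the relativistic equation has a solution $f_c$ on $[0,T)$ with datum $f_c^{\rm in}$, and $\sup_{c_0<c<\infty}\sup_{t<T}\|f_c(t)\|_k<\infty$.
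\end{itemize}
When they hold,
\[
\lim_{c\to\infty}\ \sup_{0\le t<T}\|f_c(t)-\f(t)\|_{L^1(\T^3\times\R^3)}=0.
\]
\end{Theorem}

The speed of convergence is governed by the modulus of continuity of the classical datum,
\[
\varpi(\eta)=\eta+\sup_{|y|+|u|\le\eta}\|\f^{\rm in}(\cdot+y,\cdot+u)-\f^{\rm in}\|_{k-1}.
\]

\begin{Theorem}\label{rate}
In the setting of theorem \ref{main}, assume (C) and $k>14$. Then there is a constant $C$ such that for all large $c$
\[
\sup_{0\le t<T}\|f_c(t)-\f(t)\|_{k-8}\le C\left(\|f_c^{\rm in}-\f^{\rm in}\|_{k-8}+\varpi(c^{-2})\right).
\]
In particular, the left hand side is $O(c^{-2})$ if $\nabla_{x,p}\f^{\rm in}\in X_{k-1}$ and $\|f_c^{\rm in}-\f^{\rm in}\|_{k-8}=O(c^{-2})$.
\end{Theorem}

The order $c^{-2}$ is optimal, even in a weaker norm and however the relativistic data are chosen.

\begin{Theorem}\label{lower}
In the setting of theorem \ref{main}, assume (C). Suppose that $T=\infty$, or that the distribution $\nabla_x\cdot\int|p|^2p\,\f^{\rm in}\dd p$ is not zero. Then
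\[
\liminf_{c\to\infty}\ c^2\sup_{0\le t<T}\|\jb{p}(f_c(t)-\f(t))\|_{L^1}>0.
\]
\end{Theorem}

Property (C) always holds for some $T>0$, see section \ref{exist}. It holds for \emph{every} finite $T$, with no restriction on size, if $\f^{\rm in}\in X_k$, $k>6$, depends on only one of the coordinates of $x$ \cite[Corollary 1.2]{Zhu}. It holds with $T=\infty$ for spatially homogeneous data lying below a Gaussian \cite{GPV}, and for the large-amplitude data of \cite{DHWY}. In these cases the Newtonian limit is unconditional, and the relativistic data need not share the special structure of $\f^{\rm in}$. Whether (C) holds for all data and all times is a question about the classical equation which is not addressed here. The thresholds $6$ and $14$ are not claimed to be optimal, and for $T=\infty$ the constants come from compactness arguments.

The proofs build on several known ideas. Polynomial pointwise bounds go back to Carleman \cite{Car}. The absorption of the gain term by the loss term in such norms is used near equilibrium in \cite{GMM,Cao}, and appears for large classical solutions, with the constant $4/(k-2)$, in \cite[Lemma 4.1]{Zhu}. Lemma \ref{est}(a) shows that the same constant works for all $c$. For other pointwise estimates of the relativistic gain term see \cite{JSY}. The passage from entropy or $L^1$ bounds to supremum bounds by a change of variables in Duhamel's formula follows \cite{Guo,DHWY}; see \cite{W} for the case $c=1$. The $L^1$ estimate in lemma \ref{finite} is Di Blasio's argument \cite{DB}. The trend to equilibrium in lemma \ref{trend} is essentially known \cite{De,Li,HJKLP}, and is proved here in the form needed.

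Throughout, $g\lesssim h$ means $g\le Ch$ with $C$ independent of $c$, and $\wto$ denotes weak-$*$ convergence in $L^\infty$. A Maxwellian is a function $M=\exp(\alpha+\zeta\cdot p-\beta|p|^2/2)$ with $\beta>0$. We write
\[
\varrho[g]=\|\jb{p}^3g\|_{L^2_p},\qquad N[g]=\mathop{\rm ess\,sup}_x\varrho[g]\lesssim\|g\|_5,
\]
\[
A_c[m]h=2Q_c^+(m,h)-m\,\nu_c[h],\qquad L_c[m]h=A_c[m]h-\nu_c[m]h .
\]

\section{Preliminary estimates}
The collision operator has the standard invariant form (see \cite{GS,St})
\begin{equation}\label{inv}
\int_{S^2}\K_c\,\Phi(p',q')\dd\omega=\int_{\R^3}\frac{2W\,\Phi(p',q')}{\gamma_p\gamma_q\gamma_{p'}\gamma_{q'}}\,\delta(e_p+e_q-e_{p'}-e_{q'})\dd p',
\end{equation}
with $q'=p+q-p'$ on the right. To check the normalization, put $p'=p-r\omega$, ${\rm d}p'=\frac12r^2\dd r\dd\omega$, $r\in\R$, and use that $\gamma_p\gamma_q|\omega\cdot(\hp-\hq)|$ is unchanged by the collision.

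Since $\gamma_p=1+\ep e_p$ and $4W=(\gamma_p+\gamma_q)^2-\ep|p+q|^2$, the collision also preserves $W$. Hence $\K_c\dd\omega\dd p\dd q$ has the usual symmetries, and $Q_c^+(g,h)=Q_c^+(h,g)$. In particular
\[
Q_c(f,f)-Q_c(g,g)=L_c[\tfrac12(f+g)](f-g).
\]
Let $Q_c^>$ be the part of the integral $Q_c^+$ where $|p'|\ge|q'|$. By (\ref{inv}),
\[
Q_c^+(g,h)=Q_c^>(g,h)+Q_c^>(h,g).
\]
Evaluating (\ref{inv}) in the center of momentum frame gives $\int\K_c\dd\omega=2\pi v_c$, where $v_c=(|\hp-\hq|^2-\ep|\hp\times\hq|^2)^{1/2}$ is the M\o ller velocity. As $\ep|\hp||\hq|\le1$,
\begin{equation}\label{moller}
\big||\hp|-|\hq|\big|\le v_c\le|\hp-\hq|\le|p-q|.
\end{equation}
The next two lemmas concern functions of $p$ only.

\begin{Lemma}\label{est}
For $j\ge5$ and $1\le c\le\infty$, with constants depending only on $j$:
\begin{itemize}
\item[(a)] if $g\ge0$, then $\displaystyle 2\jb{p}^jQ_c^>(|h|,g)\le\Big(\frac{4}{j-2}\,\nu_c[g]+C\varrho[g]\Big)\|h\|_j$;
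\item[(b)] $\nu_c[|h|]\lesssim(1+|\hp|)\varrho[h]$, and
\[
|Q_c^+(g,h)|+|g\,\nu_c[h]|\lesssim\|g\|_j\min\{\varrho[h],\ \|h\|_j\jb{p}^{1-j}\};
\]
\item[(c)] $\|Q_c(g,g)-Q_\infty(g,g)\|_j\lesssim\ep\,\|g\|_{j+7}(\|g\|_{j+7}+\|\nabla_pg\|_{j+7})$.
\end{itemize}
\end{Lemma}
\prf Integrate (\ref{inv}) in $q$ and take $q'$ as a variable in place of $q=p'+q'-p$. Then $Q_c^+(h,g)(p)=\int k_c[h](p,q')g(q')\dd q'$, where
\begin{equation}\label{carl}
k_c[h](p,q')=\int\frac{2W\,h(p')}{\gamma_p\gamma_q\gamma_{p'}\gamma_{q'}}\,\delta(e_p+e_q-e_{p'}-e_{q'})\dd p'.
\end{equation}
Here $W\le\gamma_{p'}\gamma_{q'}$, because $1+\ep|p'||q'|\le\gamma_{p'}\gamma_{q'}$. Suppose $|h(p')|\le\phi(|p'|)$, and use as coordinates $r=|p'|$, $s=|q|$ and the angle about the axis $p-q'$. After integration in the angle,
\[
\frac{{\rm d}p'}{\gamma_q}=\frac{2\pi rs\dd r\dd s}{\gamma_q|p-q'|}=\frac{2\pi r\dd r\dd e_q}{|p-q'|},
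\]
and the integration in $e_q$ removes the delta function. The energy is an increasing convex function of $|p|$ vanishing at zero, so $e_p\le e_{p'}+e_{q'}$ implies $|p|\le|p'|+|q'|$. Therefore
\begin{equation}\label{kbound}
|k_c[h](p,q')|\le\frac{4\pi}{\gamma_p|p-q'|}\int_{(|p|-|q'|)_+}^\infty\phi(r)\,r\dd r .
\end{equation}
In $Q_c^>$ we also have $r\ge|q'|$. Taking $\phi=\|h\|_j\jb{r}^{-j}$ and renaming $q'$ as $q$, we get
\[
Q_c^>(|h|,g)\le\frac{4\pi\|h\|_j}{j-2}\int\frac{g(q)\,\jb{\ell}^{2-j}}{\gamma_p|p-q|}\dd q,\qquad \ell=\max\{|p|-|q|,|q|\}.
\]
From $\jb{p}\le2\jb{\ell}$ and $\jb{p}\le\jb{\ell}+|q|$ it follows that
\[
\jb{p}^j\jb{\ell}^{2-j}\le\jb{p}^2+C\jb{p}|q|\le|p-q|^2+C\jb{q}|p-q|+C\jb{q}^2.
\]
Moreover $|p-q|/\gamma_p\le|\hp|+|q|\le v_c+2|q|$ by (\ref{moller}), and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int|g(q)|\Big(\jb{q}+\frac{\jb{q}^2}{|p-q|}\Big)\dd q\lesssim\varrho[g].
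\end{equation}
Since $\nu_c[g]=2\pi\int v_c\,g\dd q$, this proves (a).

The bounds on $\nu_c$ in (b) follow from (\ref{moller}) and (\ref{cs}). The first bound on $Q_c^+$ follows from (\ref{kbound}) and (\ref{cs}), and the second from (a).

For (c), let $r=|p|+|q|$ and let $P$ be the product of norms on the right hand side. Note that $\Gamma\ge4W\ge4$. If $r\le c$, each of $\gamma_p,\gamma_q,W,\Gamma/4$ equals $1+O(\ep r^2)$, so by (\ref{kernel})
\begin{equation}\label{close}
|a-\omega\cdot(p-q)|+|\K_c-\K_\infty|\lesssim\ep r^3.
\end{equation}
The classical post-collisional momenta satisfy $|\bar p|+|\bar q|\ge r/\sqrt2$. Let $r\le\kappa c$, with $\kappa$ a small absolute constant. Then every point $(\tilde p,\tilde q)$ of the segment from $(\bar p,\bar q)$ to $(p',q')$ has $|\tilde p|+|\tilde q|\ge r/2$, and hence $\jb{\tilde p}\jb{\tilde q}\gtrsim1+r$. By (\ref{close}) and the mean value theorem, the integrands of $Q_c(g,g)$ and $Q_\infty(g,g)$ differ by at most $CP\ep(1+r)^{-j-3}$.

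If $r>\kappa c$, we use (\ref{moller}) and $r\le2(|p'|+|q'|)$. After integration in $\omega$, each of the two integrands is at most $CP(1+r)^{-j-6}\lesssim P\ep(1+r)^{-j-4}$. Integration in $q$ now gives (c).\prfe

\begin{Lemma}\label{near}
Let $M$ be a Maxwellian and $j>6$. There are $\nu_0,\delta_0,C>0$ and $\theta<1$ with the following property. If $m\ge0$ and $\varrho[m-M]\le\delta_0$, then $\nu_c[m]\ge\nu_0(1+|\hp|)$ for all $c$, and for $c\ge1/\delta_0$
\[
2\jb{p}^jQ_c^>(|h|,m)\le\theta\,\nu_c[m]\,\|h\|_j+C\varrho[h].
\]
\end{Lemma}
\prf Apply (\ref{moller}) on $\{|q|\le1/4\}$ if $|\hp|\ge1/2$, and on $\{1\le|q|\le2\}$ otherwise. This gives $\nu_c[M]\ge2\nu_0(1+|\hp|)$ for some $\nu_0>0$. The first claim then follows from lemma \ref{est}(b) when $\delta_0\le1$ is small.

Fix $\theta\in(\frac4{j-2},1)$. Since $|\hp|\ge\min\{|p|,c\}/\sqrt2$, lemma \ref{est}(a) gives the second claim when $|p|\ge R$ and $c\ge R$, with $R=R(M,j)$. For $|p|\le R$, lemma \ref{est}(b) gives
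\[
Q_c^>(|h|,m)\le Q_c^+(M,|h|)+Q_c^+(|h|,|m-M|)\lesssim\varrho[h]+\delta_0\|h\|_j,
\]
and it suffices to decrease $\delta_0$.\prfe

We turn to the transport equation $(D_c+\nu)u=F$, with a locally bounded coefficient $\nu(t,x,p)\ge0$, on an interval $[0,\tau)$, $\tau\le\infty$.

\begin{Lemma}\label{barrier}
Let $u$ be bounded in $X_j$ and let $\jb{p}^j|F|\le\theta\nu\|u(t)\|_j+G(t)$, with $\theta<1$ and $G\geq0$. Then $U(t)=\sup_{s\le t}\|u(s)\|_j$ satisfies
\begin{itemize}
\item[(a)] $(1-\theta)U(t)\le\|u(0)\|_j+\int_0^tG\dd s$;
\item[(b)] $(1-\theta)U(t)\le\|u(0)\|_j+\nu_0^{-1}\sup_{s\le t}G(s)$, if $\nu\ge\nu_0>0$.
\end{itemize}
\end{Lemma}
\prf Use Duhamel's formula and the bound $\int_0^t\nu\exp(-\int_s^t\nu)\dd s\le1$, valid along each characteristic.\prfe

\begin{Lemma}\label{disp}
Assume that along the characteristics
\begin{equation}\label{damp}
\exp\Big(-\int_s^t\nu\Big)\le\Lambda e^{-\nu_0(t-s)},\qquad s\le t,
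\end{equation}
with $\nu_0>0$. Let $u(0)=0$ and $|F|\le\min\{\varrho[h](t,x),\,b\jb{p}^{-5}\}$, where $\sup_t\|h(t)\|_6\le b$. For every $\eta>0$ there is $C_\eta$, depending only on $\eta,\Lambda,\nu_0$, such that
\[
\sup_tN[u(t)]\le\eta b+C_\eta\sup_t\|h(t)\|_{L^1}.
\]
\end{Lemma}
\prf By Duhamel's formula, $\varrho[u](t,x)\le\Lambda\int_0^te^{-\nu_0s}I(s)\dd s$ with
\[
I(s)^2=\int\jb{p}^6\min\{\varrho[h](t-s,x-s\hp),\,b\jb{p}^{-5}\}^2\dd p\lesssim b^2.
\]
The region $|p|>R$ contributes at most $Cb^2/R$ to $I(s)^2$. For $|p|\le R$ put $y=x-s\hp$. This map is one-to-one into a ball of radius $sR$ in $\R^3$, and its Jacobian has modulus $s^3\gamma_p^{-5}\ge s^3\jb{R}^{-5}$. The ball covers the torus at most $C_R(1+s)^3$ times, and $\int_{\T^3}\varrho[h]^2\dd y\le b\|h\|_{L^1}$. Hence
\[
I(s)\le CbR^{-1/2}+C_R(1+s^{-1})^{3/2}\big(b\,\|h(t-s)\|_{L^1}\big)^{1/2}.
\]
Use this bound for $s\ge1/R$ and $I\lesssim b$ for $s<1/R$. The claim follows by taking $R$ large and applying Young's inequality.\prfe

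Differences of exact or approximate solutions satisfy an equation of the form
\begin{equation}\label{lin}
D_ch=L_c[m]h+S,\qquad m\ge0.
\end{equation}
By lemma \ref{est}(a),(b), applied with the exponent $j+1$ to $Q_c^>(m,|h|)$ and $m\nu_c[h]$,
\begin{equation}\label{Abound}
\jb{p}^j|A_c[m]h|\le2\jb{p}^jQ_c^>(|h|,m)+C\|m\|_{j+1}\,\varrho[h].
\end{equation}

\begin{Lemma}\label{finite}
Let $h$ solve (\ref{lin}) on a bounded interval $[0,\tau)$, and let $j>6$.
\begin{itemize}
\item[(a)] If $\|m\|_j\le B$ and $\jb{p}^3h$ is bounded in $L^1$, then, with $w=1+e_p$,
\[
\|wh(t)\|_{L^1}\lesssim\|wh(0)\|_{L^1}+\int_0^t\|wS\|_{L^1}\dd s.
\]
\item[(b)] If $\|m\|_{j+1}\le B$ and $h$ is bounded in $X_j$, then
\[
\|h(t)\|_j\lesssim\|h(0)\|_j+\int_0^t\|S\|_j\dd s.
\]
\end{itemize}
The constants depend only on $j,B,\tau$. In particular, solutions of (\ref{bol}) are unique.
\end{Lemma}
\prf Let $\psi=w\,{\rm sgn}\,h$. By conservation of energy in collisions,
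\begin{align*}
\int\psi L_c[m]h\dd p&=\iiint\K_c\,h(p)m(q)[\psi(p')+\psi(q')-\psi(p)-\psi(q)]\dd\omega\dd q\dd p\\
&\le4\pi\iint v_c\,|h(p)|\,m(q)w(q)\dd q\dd p\lesssim B\int w|h|\dd p.
\end{align*}
The last step uses $v_c\le|\hp|+|q|$, $|\hp|^2\le2e_p$ and $j>6$. Gr\"onwall's lemma gives (a).

By (\ref{Abound}) and lemma \ref{est}(a), lemma \ref{barrier}(a) applies to $h$ with $\nu=\nu_c[m]$, $\theta=4/(j-2)$ and $G=CB\|h\|_j+\|S\|_j$. Gr\"onwall's lemma gives (b).\prfe

\begin{Lemma}\label{compact}
Let $c_n\to\infty$, the value $c_n=\infty$ being allowed.
\begin{itemize}
\item[(a)] Let $g_n(t,x,p)$ be bounded in $L^\infty_tX_6$, let $D_{c_n}g_n$ be bounded in $L^\infty$, and let $g_n\wto g$. Then, along a subsequence, $g_n(t,x,\cdot)\wto g(t,x,\cdot)$ for almost every $(t,x)$.
\item[(b)] Let $g_n(p),m_n(p)$ be bounded in $X_6$, with $g_n\wto g$ and $\varrho[m_n-m]\to0$. Then $\nu_{c_n}[g_n]\to\nu_\infty[g]$ and $Q^+_{c_n}(m_n,g_n)\to Q_\infty^+(m,g)$ almost everywhere, and $Q_{c_n}(g_n,g_n)\wto Q_\infty(g,g)$.
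\end{itemize}
\end{Lemma}
\prf We use the averaging lemma \cite{GLPS}: if $G_n$ and $(\partial_t+v\cdot\nabla_x)G_n$ are bounded in $L^2_{\rm loc}$ and $\phi\in C_c(\R^3)$, then $\int G_n\phi\dd v$ is relatively compact in $L^2_{\rm loc}$. Apply it to $g_n$ in the variable $v=\hp$. We have $\phi(p)\dd p=\phi(p(v))\gamma_p^5\dd v$, and this density tends to $\phi(v)$ uniformly, with support in a fixed ball. Hence $\int g_n\phi\dd p\to\int g\phi\dd p$ in $L^2_{\rm loc}$. A diagonal argument over a countable dense set of $\phi$ gives (a).

The claim on $\nu_{c_n}$ follows from $v_{c_n}\to|p-q|$ and (\ref{moller}). For $Q^+_{c_n}$, lemma \ref{est}(b) and density reduce the proof to the case $m_n=m\in C_c(\R^3)$. If $q'\ne p$, the argument of the delta function in (\ref{carl}) is smooth in $(\ep,p')$, and its $p'$-gradient $\hq-\widehat{p'}$ does not vanish. So $k_{c_n}[m]\to k_\infty[m]$ off the diagonal. By (\ref{kbound}), for each $p$ this convergence holds in $L^1(\jb{q'}^{-6}{\rm d}q')$, which proves the claim.

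Finally, for $\phi\in C_c(\R^3)$,
\[
\int Q_c(g_n,g_n)\phi\dd p=\iint g_n(p)g_n(q)\int\K_c\,[\phi(p')-\phi(p)]\dd\omega\dd q\dd p .
\]
The inner integral is $O(|p-q|)$, and it converges locally uniformly as $c\to\infty$ by (\ref{close}). Since $g_n(p)g_n(q)\wto g(p)g(q)$, the last claim follows.\prfe

\section{Proof of the main theorem}\label{proofmain}
This section proves that (C) implies (R) and the convergence. The converse is proved in section \ref{exist}. From now on we write $f=\f$.

Because $k>6$, solutions of (\ref{bol}) conserve
\[
\Pi_cg=\iint(1,p,e_p)\,g\dd p\dd x .
\]
They also satisfy the $H$-theorem: if $J=\exp(\alpha+\zeta\cdot p-\beta e_p)$ is integrable and $g$ is a solution, then $H(g|J)=\iint(g\log(g/J)-g+J)$ decreases at the rate
\[
\frac14\int\K_c\,[g(p')g(q')-g(p)g(q)]\log\frac{g(p')g(q')}{g(p)g(q)}\dd\omega\dd q\dd p\dd x .
\]
Indeed $g\nu_c[g]\log g$ and the positive part of $Q_c^+(g,g)\log g$ are integrable. The chain rule along characteristics shows that the negative part is integrable too, so the usual symmetrization is legitimate.

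\begin{Lemma}\label{trend}
Assume (C) with $T=\infty$, and let $M$ be the Maxwellian with $\Pi_\infty M=\Pi_\infty\f^{\rm in}$. Then $\|f(t)-M\|_{L^1}+N[f(t)-M]\to0$ as $t\to\infty$.
\end{Lemma}
\prf Let $t_n\to\infty$ and $f_n(t)=f(t_n+t)$. The $H$-theorem and the inequality $(y-z)^2\le(y+z)(y-z)\log(y/z)$ give
\begin{equation}\label{diss}
\iiint\K_\infty|f_n(p')f_n(q')-f_n(p)f_n(q)|\dd\omega\dd q\dd p\to0
\end{equation}
in $L^1_{\rm loc}([0,\infty)\times\T^3)$. By lemma \ref{compact}(a) we may pass to a subsequence such that, for almost every $(t,x)$, (\ref{diss}) holds and $f_n(t,x,\cdot)\wto F(t,x,\cdot)$. Then $D_\infty F=0$ and $\Pi_\infty F=\Pi_\infty M$. By weak lower semicontinuity, $F(p')F(q')=F(p)F(q)$ almost everywhere. A non-negative function of finite mass and energy with this property is a Maxwellian or zero (see \cite{Vi}), and this applies to $F(t,x,\cdot)$.

Write $F=F^0(x-tp,p)$ and let $F^0_\xi(p)$ be the Fourier coefficients of $F^0$. For $\psi=1,p,|p|^2$, the Fourier coefficients of $\int F\psi\dd p$ are $\int F^0_\xi\psi\, e^{-2\pi it\xi\cdot p}\dd p$. They tend to zero as $t\to\infty$ when $\xi\neq0$, and they are dominated by the square summable sequence $\int|F^0_\xi\psi|\dd p$. So the moments of $F(t,x,\cdot)$ tend to those of $M$ in $L^2(\T^3)$. A Maxwellian depends continuously on its moments and $F\lesssim\jb{p}^{-k}$, so $\|F(t)-M\|_{L^1}\to0$. This norm is constant under free transport, and therefore $F=M$.

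To obtain strong convergence, fix $(t,x)$ as above and set $\phi_n=f_n-M\wto0$. Then
\[
\int Q^+_\infty(f_n,f_n)\phi_n\dd p=2\pi\iint f_n(p)f_n(q)\,|p-q|\,\Phi_n(p,q)\dd q\dd p,
\]
where $\Phi_n$ is the mean of $\phi_n$ over the sphere with diameter $[p,q]$. The Fourier transforms of the $\phi_n$ are bounded in $L^2\cap L^\infty$ and tend to zero pointwise, while that of the surface measure of a sphere vanishes at infinity. So for each radius the spherical means of $\phi_n$ tend to zero in $L^2$ as functions of the center. They are also bounded, and so the integral above tends to zero.

By (\ref{diss}), $\int f_n\nu_\infty[f_n]\phi_n\dd p\to0$ as well. Since $\nu_\infty[f_n]\to\nu_\infty[M]$ and $\int M\nu_\infty[M]\phi_n\dd p\to0$, we get $\int\nu_\infty[M]\phi_n^2\dd p\to0$. Dominated convergence now yields
\[
\|f(t_n)-M\|_{L^1}\le\int_0^1\big(\|f_n-M\|_{L^1}+\|Q_\infty(f_n,f_n)\|_{L^1}\big)\dd t\to0.
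\]
As the sequence $t_n$ was arbitrary, $f(t)\to M$ in $L^1$.

Finally, $h=f-M$ solves $(D_\infty+\nu_\infty[M])h=Q^+_\infty(f+M,h)-f\nu_\infty[h]$. Lemmas \ref{est}(b) and \ref{disp}, started at time $t/2$, give for every $\eta>0$
\[
N[h(t)]\lesssim e^{-\nu_0t/2}+\eta+C_\eta\sup_{s\ge t/2}\|h(s)\|_{L^1}.
\]
Hence $N[h(t)]\to0$.\prfe

Assume now (C), and let $B_0$ bound $f$ and all the data in $X_k$. For $c<\infty$ let $f_c$ be the maximal solution given by proposition \ref{local} below. Fix $B>B_0$, and let $[0,t_c)$ be the largest subinterval of $[0,T)$ on which $f_c$ exists and $\|f_c\|_k\le B$. We shall improve this bound, for large $c$, to one which does not depend on $B$.

\smallskip
\noindent\textit{Step 1: convergence in $L^1$.} We claim that
\begin{equation}\label{L1}
\lim_{c\to\infty}\sup_{t<t_c}\|f_c(t)-f(t)\|_{L^1}=0.
\end{equation}
Fix a finite $\tau\le T$. Let $g=\chi_\eta*f$, where $\chi_\eta\geq0$ is a mollifier in $x$ at scale $\eta$. Then $h=f_c-g$ solves (\ref{lin}) with $m=(f_c+g)/2$ and
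\[
S=Q_c(g,g)-\chi_\eta*Q_\infty(f,f)+(p-\hp)\cdot\nabla_xg .
\]
We have $|S|\le C_\eta\jb{p}^{1-k}$, and $\jb{p}^{3-k}$ is integrable. By lemma \ref{compact}(b), as $c\to\infty$ the function $\jb{p}^2S$ tends to $\jb{p}^2[Q_\infty(g,g)-\chi_\eta*Q_\infty(f,f)]$ in $L^1((0,\tau)\times\T^3\times\R^3)$. By lemma \ref{est}(b), this limit tends to zero with $\eta$. Also $g(t)\to f(t)$ in $L^1$ uniformly for $t<\tau$, since $f$ extends continuously to $[0,\tau]$ with values in $L^1$. Lemma \ref{finite}(a) therefore proves (\ref{L1}) with the supremum restricted to $t\le\tau$. This settles the case $T<\infty$.

For $T=\infty$, let $M=\exp(\alpha+\zeta\cdot p-\beta|p|^2/2)$ be as in lemma \ref{trend}, and put $J_c=\exp(\alpha+\zeta\cdot p-\beta e_p)$. Since $e_p\ge\frac13\min\{|p|^2,c|p|\}$, we have $J_c\lesssim e^{-|p|}$ for large $c$, and $J_c\to M$. Along those $c$ for which $t_c>\tau$, dominated convergence gives $H(f_c(\tau)|J_c)\to H(f(\tau)|M)$. The $H$-theorem and the Csisz\'ar--Kullback inequality
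\[
\|g-J\|_{L^1}^2\le2(\|g\|_{L^1}+\|J\|_{L^1})H(g|J)
\]
then imply
\[
\limsup_{c\to\infty}\sup_{\tau\le t<t_c}\|f_c(t)-M\|_{L^1}^2\le4\|M\|_{L^1}H(f(\tau)|M).
\]
By lemma \ref{trend} and dominated convergence, the right hand side tends to zero as $\tau\to\infty$, and so does $\sup_{t\ge\tau}\|f(t)-M\|_{L^1}$. This proves (\ref{L1}).

\smallskip
\noindent\textit{Step 2: a bound on $N[f_c]$.} If $T<\infty$, put $M=0$. The coefficient $\nu=\nu_c[f]$ satisfies (\ref{damp}) with constants depending only on $f$ and $T$. This is trivial for $T<\infty$, and follows from lemmas \ref{near} and \ref{trend} for $T=\infty$. We have
\[
(D_c+\nu_c[f])(f_c-M)=E+G,
\]
\[
E=Q_c^+(f_c+f,f_c-f)-f_c\,\nu_c[f_c-f],\qquad G=Q_c^+(f,f)-M\nu_c[f].
\]
By lemma \ref{est}(b), lemma \ref{disp} and (\ref{L1}), the contribution of $E$ to $N[f_c-M]$ tends to zero as $c\to\infty$, uniformly on $[0,t_c)$. The term $G$ does not involve $f_c$, and
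\[
G=Q_c(M,M)+Q_c^+(f+M,f-M)-M\nu_c[f-M].
\]
Lemma \ref{est}(b),(c) gives $\|G(t)\|_5\lesssim\ep+N[f(t)-M]^{(k-6)/(k-1)}$. By Duhamel's formula,
\begin{equation}\label{Nconv}
N[f_c(t)-M]\le r(t)+o(1),\qquad t<t_c .
\end{equation}
Here $o(1)$ tends to zero as $c\to\infty$ for fixed $B$, uniformly in $t$. The function $r$ is bounded and \emph{independent of $B$ and $c$}. If $T=\infty$, then $r(t)\to0$ as $t\to\infty$ by lemma \ref{trend}.

\smallskip
\noindent\textit{Step 3: a bound in $X_k$.} Write the equation as $(D_c+\nu_c[f_c])f_c=2Q_c^>(f_c,f_c)$. Since $4/(k-2)<1$, lemmas \ref{est}(a) and \ref{barrier}(a) give
\begin{equation}\label{apriori}
\|f_c(t)\|_k\le C\|f_c^{\rm in}\|_k+C\int_0^tN[f_c]\,\|f_c\|_k\dd s,\qquad C=C(k).
\end{equation}
If $T<\infty$, let $t_*=T$. If $T=\infty$, choose $t_*$ so that $r(t)\le\delta_0/2$ for $t\ge t_*$, where $\delta_0$ is given by lemma \ref{near} with $j=k$. By (\ref{Nconv}), (\ref{apriori}) and Gr\"onwall's lemma, for large $c$ we have $\|f_c(t)\|_k\le B_1$ when $t\le t_*$, $t<t_c$, with $B_1$ independent of $B$.

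For $t_*\le t<t_c$ and large $c$ we have $N[f_c-M]\le\delta_0$. Lemma \ref{near} with $h=m=f_c$, together with lemma \ref{barrier}(b), yields
\[
(1-\theta)\|f_c(t)\|_k\le B_1+C\nu_0^{-1}(N[M]+\delta_0).
\]
Thus there is $B_*\geq B_0$, independent of $B$, such that $\|f_c\|_k\le B_*$ on $[0,t_c)$ for all $c>c_0(B)$. Take $B=2B_*$. By proposition \ref{local}, $t_c=T$ for $c>c_0(B)$. This is (R), and (\ref{L1}) is the asserted convergence.\prfe

\begin{Remark}\textnormal{If the data are also bounded in $X_l$ for some $l>k$, step 3 can be repeated with $l$ in place of $k$. Then $f_c$, and hence $f$, are bounded in $X_l$ on $[0,T)$. So in theorem \ref{rate} it suffices to check (C) with any one exponent larger than $6$.}
\end{Remark}

\section{The rate of convergence}
For $T=\infty$ we need a version of lemma \ref{finite}(b) which is uniform in time. It rests on the following Liouville property of the linearized classical equation, which is in the spirit of \cite{GMM}.

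\begin{Lemma}\label{liouville}
Let $M$ be a Maxwellian and $j>6$. Suppose that $h$ is bounded in $X_j$ for $t\in(-\infty,0]$, that $D_\infty h=L_\infty[M]h$, and that $\Pi_\infty h=0$. Then $h=0$.
\end{Lemma}
\prf After a Galilean transformation, $M$ is centered at the origin. We drop the index $\infty$ and write $\nu=\nu[M]\ge\nu_0\jb{p}$. By Duhamel's formula from $t=-\infty$, the function $Y(p)=\mathop{\rm ess\,sup}_{t,x}|h|$ satisfies
\begin{equation}\label{Y}
\nu Y\le2Q^+(M,Y)+M\nu[Y].
\end{equation}
We first deduce Gaussian decay. By conservation of energy,
\[
M^{3/4}(p')M(q')=M^{3/4}(p)M^{3/4}(q)M^{1/4}(q').
\]
When $c=\infty$, the integral (\ref{carl}) is $2/|p-q'|$ times an integral over a plane, and $q=p'+q'-p$ also runs over a plane. Hence
\[
Q^+(M^{3/4},M)\lesssim M^{3/4}(p)\int\frac{M^{1/4}(q')}{|p-q'|}\dd q'\lesssim M^{3/4}(p).
\]
By lemma \ref{est}(a),(b) we also have $2Q^+(M,\jb{\cdot}^{-j})\le(\frac4{j-2}\nu+C)\jb{p}^{-j}$. So there are $\theta<1$ and $R$ such that $2Q^+(M,\phi)\le\theta\nu\phi$ for $|p|\ge R$, both for $\phi=M^{3/4}$ and for $\phi=\jb{p}^{-j}$.

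Choose $K$ so large that $Y\le KM^{3/4}$ for $|p|\le R$ and $M\nu[Y]\le(1-\theta)K\nu M^{3/4}$ everywhere. Let $\eta\ge0$ be the least number such that $Y\le KM^{3/4}+\eta\jb{p}^{-j}$. Then (\ref{Y}) gives $\eta\le\theta\eta$, and so $|h|\le KM^{3/4}$.

We now use the classical spectral gap for hard spheres \cite[Chapter 7]{CIP}. In $\mathcal H=L^2(M^{-1}{\rm d}p)$ the operator $L=L[M]$ is self-adjoint, and its kernel is spanned by $M$, $pM$, $|p|^2M$. If $P$ is the orthogonal projection onto the kernel, then $(Lg,g)_{\mathcal H}\le-\mu\|(I-P)g\|_{\mathcal H}^2$ for some $\mu>0$.

Let $g(t,p)$ be the Fourier coefficient of $h$ of index $\xi\in\mathbb Z^3$. It solves $\partial_tg+2\pi i\xi\cdot p\,g=Lg$, and by the Gaussian bound it is bounded and Lipschitz with values in $\mathcal H$. So $\|g\|_{\mathcal H}$ is non-increasing, and $\|(I-P)g\|_{\mathcal H}^2$ is integrable and tends to zero as $t\to-\infty$.

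Since $P$ has finite rank, a subsequence of $g(\cdot-n)$ converges in $\mathcal H$, locally uniformly in time, to a function $G=PG$. This limit satisfies $G(t)=e^{-2\pi it\xi\cdot p}G(0)$. If $\xi\ne0$, then $G=0$, because $G(t)/M$ is a polynomial for every $t$. If $\xi=0$, then $G=0$, because $\Pi h=0$. By monotonicity of $\|g\|_{\mathcal H}$, we conclude that $g=0$.\prfe

\begin{Proposition}\label{stab}
Let $M$ be a Maxwellian, $j>6$ and $B>0$. There are $\delta,\lambda_0>0$ with the following property. Let $1/\delta\le c\le\infty$, and let $h$ be locally bounded in $X_j$ and solve (\ref{lin}) on $[0,\infty)$. Assume that $\|m(t)\|_{j+1}\le B$ for all $t$, and that $N[m(t)-M]\le\delta$ for $t\ge t_1$. Then for $0\le\lambda\le\lambda_0$
\begin{equation}\label{stabest}
\sup_te^{\lambda t}\|h\|_j\le C\Big(\|h(0)\|_j+\sup_te^{\lambda t}\big(\|S\|_j+|\Pi_ch|\big)\Big),
\end{equation}
with $C$ depending only on $M,j,B,t_1$.
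\end{Proposition}
\prf By lemma \ref{finite}(b) we may take $t_1=0$. It suffices to prove (\ref{stabest}) for $\lambda=0$ on bounded intervals $[0,\tau]$, with $C$ independent of $\tau$. Indeed, $e^{\lambda t}h$ solves (\ref{lin}) with source $e^{\lambda t}(S+\lambda h)$, and the extra term is absorbed when $\lambda\le1/(2C)$.

Let $\delta\le\delta_0$, with $\delta_0$ from lemma \ref{near}, and put $b=\sup_t\|h\|_j$. By (\ref{Abound}) and lemmas \ref{near} and \ref{barrier}(b),
\[
b\lesssim\|h(0)\|_j+\sup_t\|S\|_j+\sup_tN[h].
\]
By Duhamel's formula and lemmas \ref{est}(b) and \ref{disp},
\[
\sup_tN[h]\lesssim\|h(0)\|_j+\sup_t\|S\|_j+\eta b+C_\eta\sup_t\|h\|_{L^1}.
\]
Taking $\eta$ small we obtain, uniformly in $\tau$,
\begin{equation}\label{quasi}
b\lesssim\|h(0)\|_j+\sup_t\|S\|_j+\sup_t\|h\|_{L^1}.
\end{equation}

Suppose that the claim is false. Then there are $c_n\to\infty$, and $m_n,h_n,S_n$ on intervals $[0,\tau_n]$, such that $\sup_t\|h_n\|_j=1$ and
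\[
\|h_n(0)\|_j+\sup_t\big(N[m_n-M]+\|S_n\|_j+|\Pi_{c_n}h_n|\big)\to0 .
\]
By (\ref{quasi}) there are times $s_n$ with $\liminf\|h_n(s_n)\|_{L^1}>0$, and by lemma \ref{finite}(b) $s_n\to\infty$. Translate time so that $s_n$ becomes $0$.

By lemma \ref{compact} and dominated convergence, along a subsequence $h_n\wto h$ on $(-\infty,0]$, and $A_{c_n}[m_n]h_n\to A_\infty[M]h$ in $L^1$ on bounded time intervals. Moreover $\nu_{c_n}[m_n]\to\nu_\infty[M]$ uniformly for bounded $p$. Hence $h$ satisfies the hypotheses of lemma \ref{liouville}, and $h=0$. But then
\[
\|h_n(0)\|_{L^1}\lesssim e^{-\nu_0s_n}+\int_{-s_n}^0e^{\nu_0s}\big(\|A_{c_n}[m_n]h_n\|_{L^1}+\|S_n\|_{L^1}\big)\dd s\to0,
\]
which contradicts the choice of $s_n$.\prfe

\noindent\textit{Proof of theorem \ref{rate}:} We apply (\ref{stabest}) three times. If $T<\infty$, it holds on $[0,T)$ with $\lambda_0=1$ by lemma \ref{finite}(b). If $T=\infty$, it holds by proposition \ref{stab}. To see this, note that each coefficient $m$ below is an average of $f_c$ and of translates of $f$, the translation in $p$ being small. By lemma \ref{trend} and (\ref{Nconv}), the condition on $N[m-M]$ then holds with a single $t_1$, for all large $c$ and all small translations in $p$.

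We first propagate the modulus of continuity. For every $y$, the function $f(t,x+y,p)$ is a classical solution with the same invariants as $f$. So (\ref{stabest}), with $c=\infty$, $j=k-1$ and $\lambda=\lambda_0$, gives
\begin{equation}\label{xmod}
\|f(t,\cdot+y,\cdot)-f(t)\|_{k-1}\lesssim e^{-\lambda_0t}(1+|y|/\eta)\,\varpi(\eta),\qquad \eta>0.
\end{equation}
By Galilean invariance, $\tilde f=f(t,x+tu,p+u)$ is also a classical solution, and $\Pi_\infty(\tilde f-f)$ is constant. For $|u|\le\eta$ and $\eta$ small, (\ref{stabest}) with $\lambda=0$ gives $\|\tilde f-f\|_{k-1}\lesssim\varpi(\eta)$. We have $f(t,x,p+u)=\tilde f(t,x-tu,p)$, and (\ref{xmod}) controls the shift by $tu$ uniformly in time. Thus, for small $\eta$,
\begin{equation}\label{mod}
\sup_{t<T}\ \sup_{|y|+|u|\le\eta}\|f(t,\cdot+y,\cdot+u)-f(t)\|_{k-1}\lesssim\varpi(\eta).
\end{equation}

Now let $\chi\geq0$ be a standard mollifier in $(x,p)$ at scale $\ep$, supported in $|y|+|u|\le\ep$, and let $g=\chi*f$. By (\ref{mod}),
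\begin{equation}\label{g}
\|g-f\|_{k-1}+\ep\|\nabla_{x,p}g\|_{k-1}\lesssim\varpi(\ep).
\end{equation}
An integration by parts shows that $D_\infty g=\chi*Q_\infty(f,f)+S_0$, where
\[
S_0=\iint u\cdot\nabla_y\chi(y,u)\,[f(t,x-y,p-u)-f(t,x,p)]\dd y\dd u .
\]
Therefore $h=f_c-g$ solves (\ref{lin}) with $m=(f_c+g)/2$ and
\[
S=[Q_c(g,g)-Q_\infty(g,g)]+[Q_\infty(g,g)-\chi*Q_\infty(f,f)]+(p-\hp)\cdot\nabla_xg-S_0 .
\]
Put $j=k-8>6$. Each of the four terms is $O(\varpi(\ep))$ in $X_j$, uniformly in time. For the first, use lemma \ref{est}(c) and (\ref{g}). For the second, use that $Q_\infty$ commutes with translations in $(x,p)$, together with lemma \ref{est}(b), (\ref{mod}) and (\ref{g}). For the third, use $|p-\hp|\le\ep|p|^3/2$ and (\ref{g}). For the fourth, use (\ref{mod}).

It remains to bound the invariants. Both $\Pi_cf_c$ and $\Pi_\infty f$ are constant, and
\begin{equation}\label{energy}
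\tfrac12|p|^2-e_p=\tfrac12\ep e_p^2\le\tfrac18\ep|p|^4 .
\end{equation}
Together with (\ref{g}) this gives
\[
\|h(0)\|_j+|\Pi_ch(t)|\lesssim\|f_c^{\rm in}-\f^{\rm in}\|_j+\varpi(\ep).
\]
The theorem follows from (\ref{stabest}) with $\lambda=0$ and from (\ref{g}).\prfe

\begin{Remark}\textnormal{The conclusion of \cite{Cal} also extends to $[0,T)$. In the setting of theorem \ref{rate}, let $\f^{\rm in}$ be continuous, so that $\varpi(0^+)=0$, and let $\|f_c^{\rm in}-\f^{\rm in}\|_{0,1}\to0$. Then $\sup_{t<T}\|f_c-f\|_{0,1}\to0$. Indeed, theorem \ref{rate} gives this for the relativistic solution $\tilde f_c$ with datum $\f^{\rm in}$. The difference $h=f_c-\tilde f_c$ solves (\ref{lin}) with $S=0$, tends to zero in $L^1$ uniformly in time, and has a coefficient $\nu_c[m]$ satisfying (\ref{damp}). Lemma \ref{disp} gives $\sup_tN[h]\lesssim\|h(0)\|_{0,1}^{1/2}+o(1)$. By lemma \ref{est}(b), $\sup_t\|A_c[m]h\|_{0,1}\to0$, and Duhamel's formula gives $\sup_t\|h\|_{0,1}\to0$.}
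\end{Remark}

\section{Optimality of the rate}
\noindent\textit{Proof of theorem \ref{lower}:} Suppose first that $\nabla_x\cdot\int|p|^2p\,\f^{\rm in}\dd p\neq0$. For smooth $\phi(x)$, the local conservation of mass for the two equations gives
\[
\Big[\iint\phi\,(f_c-f)\dd p\dd x\Big]_0^t=\int_0^t\!\!\iint\nabla\phi\cdot\big[\hp\,(f_c-f)+(\hp-p)f\big]\dd p\dd x\dd s .
\]
Assume that $c^2\sup_t\|\jb{p}(f_c-f)\|_{L^1}\to0$ along a sequence $c\to\infty$. Multiply the identity by $c^2$ and use $c^2(\hp-p)\to-\frac12|p|^2p$. Since $k>6$, dominated convergence gives $\int_0^t\iint\nabla\phi\cdot p\,|p|^2f=0$ for all $t<T$. Differentiating at $t=0$ contradicts the hypothesis.

Suppose next that $T=\infty$, and let $M$ be as in lemma \ref{trend}. Since $f_c$ is bounded, the time average $t^{-1}\int_0^t\int Q_c(f_c,f_c)\dd x\dd s$ tends to zero in $L^1(\R^3)$. By (\ref{moller}) and (R),
\[
\|Q_c(f_c,f_c)-Q_c(M,M)\|_{L^1}\lesssim\|\jb{p}(f_c-M)\|_{L^1}.
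\]
Using lemma \ref{trend} we obtain
\begin{equation}\label{QMM}
\|Q_c(M,M)\|_{L^1}\lesssim\limsup_{t\to\infty}\|\jb{p}(f_c(t)-f(t))\|_{L^1}.
\end{equation}
Let $\Delta_c=e_{p'}^2+e_{q'}^2-e_p^2-e_q^2$. By (\ref{energy}), $M(p')M(q')=M(p)M(q)e^{-\beta\ep\Delta_c/2}$. In particular $c^2|M(p')M(q')-M(p)M(q)|$ decays faster than any power of $|p|+|q|$, uniformly in $c$. By (\ref{moller}) and (\ref{close}), for every $p$
\[
c^2Q_c(M,M)\to Z:=-\frac\beta2\iint\K_\infty M(p)M(q)\,\Delta_\infty\dd\omega\dd q .
\]
Since $|p|^4$ is not a classical collision invariant, symmetrization gives
\[
\int Z\,\frac{|p|^4}{4}\dd p=\frac\beta8\iiint\K_\infty M(p)M(q)\,\Delta_\infty^2\dd\omega\dd q\dd p>0 .
\]
Hence $Z\ne0$, and Fatou's lemma and (\ref{QMM}) complete the proof.\prfe

\begin{Remark}\textnormal{For H\"older data of exponent $\vartheta\in(0,1)$, theorem \ref{rate} gives the rate $c^{-2\vartheta}$, and this is optimal as well. Take $f_c^{\rm in}=\f^{\rm in}=|\sin\pi x_1|^\vartheta e^{-|p|^2}$, and compare the two equations integrated along their own characteristics, for $|p|\le2$ and small $t$. By theorem \ref{rate}, (\ref{mod}), (\ref{g}) and lemma \ref{est}, the collision integrals differ by $O(t\ep^\vartheta)$. The free terms are continuous, and at $p=(1,0,0)$, $x=tp$ they differ by at least a constant times $(t\ep)^\vartheta$. For a fixed small $t>0$ it follows that $\|f_c(t)-f(t)\|_0\gtrsim\ep^\vartheta$.}
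\end{Remark}

\section{Existence of solutions}\label{exist}
Two points remain: the local theory used in section \ref{proofmain}, and the implication from (R) to (C). Both rely only on the preliminary estimates.

\begin{Proposition}\label{local}
Let $k>6$, $1\le c<\infty$, $f_c^{\rm in}\ge0$ and $\|f_c^{\rm in}\|_k\le B_0$. Then (\ref{bol}) has a unique maximal solution in $X_k$, defined on an interval $[0,T_c)$. The function $t\mapsto\|f_c(t)\|_k$ is continuous, and it is unbounded if $T_c<\infty$. Moreover there are $T_0,B_1>0$, depending only on $k$ and $B_0$, such that $T_c>T_0$ and $\|f_c\|_k\le B_1$ on $[0,T_0]$.
\end{Proposition}
\prf Since $|\hp|\le c$, lemma \ref{est}(a),(b) shows that $Q_c^+:X_k\times X_k\to X_k$ and $\nu_c:X_k\to L^\infty$ are bounded, with norms depending on $c$. Consider the map which sends $g$ to the solution $u$ of
\[
(D_c+\nu_c[g])u=Q_c^+(g,g),\qquad u(0)=f_c^{\rm in}.
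\]
It is a contraction of $\{0\le g\le2B_0\jb{p}^{-k}\}\subset L^\infty([0,\tau];X_k)$ for some $\tau=\tau(c,k,B_0)>0$. This gives existence and the continuation criterion. Uniqueness is contained in lemma \ref{finite}.

The function $t\mapsto f_c(t,x+t\hp,p)$ is locally Lipschitz in $X_k$, so the norm is continuous. Finally, the estimate (\ref{apriori}) holds for any solution and gives
\[
\|f_c(t)\|_k\le CB_0+C\int_0^t\|f_c\|_k^2\dd s,\qquad C=C(k).
\]
The last claim follows.\prfe

Assume now (R). By lemma \ref{est}(b), $D_cf_c$ is bounded in $L^\infty$. By lemma \ref{compact} there is a sequence $c_n\to\infty$ such that $f_{c_n}\wto f$ and $Q_{c_n}(f_{c_n},f_{c_n})\wto Q_\infty(f,f)$ on $[0,T)$. The limit $f$ is non-negative and bounded in $X_k$. It solves the classical equation with datum $\f^{\rm in}$ in the sense of distributions, and hence along characteristics after modification on a null set. This is (C), and the proof of theorem \ref{main} is complete.

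By proposition \ref{local}, (R) holds with $T=T_0$. So for all data as in theorem \ref{main}, both (C) and (R) hold for some $T>0$.

\begin{thebibliography}{99}
\bibitem{Cal} S. Calogero, The Newtonian limit of the relativistic Boltzmann equation, J. Math. Phys. 45 (2004), 4042--4052.
\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian, J. Funct. Anal. 283 (2022), 109641.
\bibitem{COWX} C. Cao, J. Ouyang, Y. Wang, C. Xiao, The global well-posedness and Newtonian limit for the relativistic Boltzmann equation in a periodic box, arXiv:2401.17634.
\bibitem{Car} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann, Acta Math. 60 (1933), 91--146.
\bibitem{CIP} C. Cercignani, R. Illner, M. Pulvirenti, {\it The Mathematical Theory of Dilute Gases}, Springer, 1994.
\bibitem{De} L. Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations, Arch. Ration. Mech. Anal. 110 (1990), 73--91.
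\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, Comm. Math. Phys. 38 (1974), 331--340.
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, Arch. Ration. Mech. Anal. 225 (2017), 375--424.
\bibitem{GPV} I. M. Gamba, V. Panferov, C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, Arch. Ration. Mech. Anal. 194 (2009), 253--282.
\bibitem{GS} R. T. Glassey, W. A. Strauss, Asymptotic stability of the relativistic Maxwellian, Publ. Res. Inst. Math. Sci. 29 (1993), 301--347.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.
\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).
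\bibitem{Guo} Y. Guo, Bounded solutions for the Boltzmann equation, Quart. Appl. Math. 68 (2010), 143--148.
\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee, S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.
\bibitem{JSY} J. W. Jang, R. M. Strain, S.-B. Yun, Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation, arXiv:1907.05784.
\bibitem{Li} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, II, J. Math. Kyoto Univ. 34 (1994), 391--427, 429--461.
\bibitem{St} R. M. Strain, Global Newtonian limit for the relativistic Boltzmann equation near vacuum, SIAM J. Math. Anal. 42 (2010), 1568--1601.
\bibitem{Vi} C. Villani, A review of mathematical topics in collisional kinetic theory, in {\it Handbook of Mathematical Fluid Dynamics}, Vol. I, North-Holland, 2002, 71--305.
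\bibitem{W} Y. Wang, Global well-posedness of the relativistic Boltzmann equation, arXiv:1604.02516.
\bibitem{Zhu} Y. Zhu, Unconditional pointwise bounds for the hard-sphere Boltzmann equation in space dimension one, arXiv:2612.02164.
\end{thebibliography}

\end{document}
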